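\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}

\title[Automatic analyticity for means]{Automatic analyticity in the equality and invariance problems for means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two general regularity theorems for composite functional equations. They show that an unknown outer function of one or two variables is forced to be analytic, outside a discrete or a nowhere dense set, although the unknown inner functions are only continuous. We apply them to two-variable means given by arbitrary analytic formulas in finitely many continuous generators. Near each point of a dense open set, every solution of the equality problem for strict means, and every strictly increasing solution of the invariance equation, is a uniform limit of analytic solutions. This extends the regularity theorem of Dar\'oczy and P\'ales from quasi-arithmetic means to all these classes at once. The Matkowski--Sut\^o problem for Cauchy means is covered as well.
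\end{abstract}

\maketitle

\section{Introduction}

Many of the classical means on an open interval $I$ have the form
\begin{equation}\label{eq:mean}
 M(x,y)=\sigma^{-1}\bigl(H(\gamma(x),\gamma(y))\bigr),
 \qquad \sigma(x)=H(\gamma(x),\gamma(x)),
\end{equation}
where $\gamma:I\to\R^d$ is continuous, $H$ is real analytic on an open set containing $\gamma(I)\times\gamma(I)$, and $\sigma$ is strictly increasing. We call such a mean \emph{finitely generated}, with \emph{formula} $H$, \emph{generator} $\gamma$ and \emph{scale} $\sigma$. Examples are
\begin{itemize}
\item the weighted quasi-arithmetic means $\varphi^{-1}(p\varphi(x)+(1-p)\varphi(y))$,
\item the Matkowski means $(f+g)^{-1}(f(x)+g(y))$,
\item the generalized Bajraktarevi\'c means
\[ \sigma^{-1}\left(\frac{p(x)\sigma(x)+q(y)\sigma(y)}{p(x)+q(y)}\right).\]
\end{itemize}
The Cauchy means
\begin{equation}\label{eq:cauchy}
 \sigma^{-1}\left(\frac1{g(y)-g(x)}\int_x^y\sigma\,dg\right),
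\end{equation}
with $\sigma$ and $g$ continuous and strictly increasing, are given by an analytic formula away from the diagonal. They include the Lagrangian means.

Kiss and Okamura~\cite{KO} recently proved that a reflexive, bisymmetric operation which is strictly increasing in each variable is a weighted quasi-arithmetic mean. Thus order and a functional equation produce continuity. We study the next step, from continuity to differentiability, for the two central equations of the theory of means: the \emph{equality problem}
\begin{equation}\label{eq:equality}
 M(x,y)=N(x,y)
\end{equation}
and the \emph{invariance equation}
\begin{equation}\label{eq:invariance}
 K(M(x,y),N(x,y))=K(x,y).
\end{equation}
In both, the formulas are given and the generators are unknown. They are usually solved by repeated differentiation, and the differentiability assumption has so far been removed only by arguments adapted to one class of means at a time.

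We show that this regularity does not depend on the formulas. Throughout, intervals are nonempty and open unless stated otherwise, a \emph{rectangle} is a product of two intervals, and analytic means real analytic. A function $P$ on a rectangle $I\times J$ is \emph{finitely generated} if
\[ P(x,y)=H(f(x),g(y)),\]
where $f:I\to\R^a$ and $g:J\to\R^b$ are continuous and $H$ is analytic on an open set containing $f(I)\times g(J)$. We abbreviate this to $P=H(f,g)$. The \emph{sections} of $P$ are the functions $P(\cdot,y)$ and $P(x,\cdot)$. Our first result concerns an outer function of one variable.

\begin{thm}\label{thm:one}
Let $P$ be a finitely generated real function on a rectangle $D$, no section of which is constant on an interval. Let $\psi:P(D)\to\R$ be any function such that $\psi\circ P$ is finitely generated. Then $\psi$ is analytic in the interior of $P(D)$, apart from a relatively closed discrete set. On either side of each exceptional point, $\psi$ is given by a convergent Puiseux series.
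\end{thm}

The second concerns an outer function of two variables.

\begin{thm}\label{thm:two}
Let $P$ and $Q$ be finitely generated real functions on a rectangle $D$, let $T=(P,Q)$, and let $k$ be a finitely generated real function on a rectangle containing $T(D)$. Suppose that $P$, $Q$ and $k$ are strictly increasing in each variable and that $k\circ T$ is finitely generated. Then, for every point $p$ of a dense open subset of $D$, either $Q$ is a function of $P$ near $p$, or $k$ is analytic near $T(p)$.
\end{thm}

Finitely many means of the form~\eqref{eq:mean} can always be written with a common generator, by listing all their generating functions together. The two theorems then give the following principle.

\begin{thm}\label{thm:means}
Consider finitely generated means on $I$ with a common generator $\gamma:I\to\R^d$. Suppose either that $M,N$ are strict means satisfying~\eqref{eq:equality}, or that $K,M,N$ are strictly increasing in each variable and satisfy~\eqref{eq:invariance}. Then every subinterval of $I$ contains an interval $I'$ such that $\gamma(I')$ lies in an analytic submanifold $X\subset\R^d$ with the following properties.
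\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every continuous curve in $X$ whose scales are strictly increasing generates, through the same formulas, operations which satisfy the same equation wherever its terms are defined.
\item On $I'$, the curve $\gamma$ is a uniform limit of analytic curves in $X$ whose scales have positive derivatives.
\end{enumerate}
In particular, the given solution is locally a uniform limit of analytic solutions.
\end{thm}

One cannot assert that $\gamma$ itself is smooth, since solutions may contain arbitrary functions (Example~\ref{exa:sharp}). When the invariant mean is bisymmetric, more can be said.

\begin{cor}\label{cor:MS}
Let $K:I^2\to I$ be reflexive, bisymmetric and strictly increasing in each variable, and let $\varphi$ be its quasi-arithmetic generator. Let $M$ and $N$ satisfy~\eqref{eq:invariance}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
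\item If $M$ and $N$ are finitely generated means, strictly increasing in each variable, then their scales are analytic functions of $\varphi$ on a dense open subset of $I$.
\item If $M$ and $N$ are Cauchy means, then all four generating functions are analytic functions of $\varphi$ on a dense open subset of $I$.
\end{enumerate}
\end{cor}

These are regularity results. Listing the analytic solutions in a given class, and joining them across the exceptional set, remain separate tasks which depend on the formulas.

The proofs begin by placing each generator in an analytic manifold of least dimension and discarding the directions which the formula does not see. We then show that the outer function is continuously differentiable, and that its derivatives satisfy an equation of the same kind with new generators. This step can be repeated, and a dimension count ends in an analytic differential equation.

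Section~\ref{sec:history} reviews earlier work, and Section~\ref{sec:normal} prepares the generators. Theorems~\ref{thm:one} and~\ref{thm:two} are proved in Sections~\ref{sec:one} and~\ref{sec:two}. Section~\ref{sec:means} contains the applications to means, and Section~\ref{sec:questions} discusses the limits of the results.

\section{History of the problem}\label{sec:history}

In the second part of his fifth problem, Hilbert asked how far results on functional equations obtained by differentiation remain valid without it; see Acz\'el's survey~\cite{Aczel1989}. For equations in which no unknown function is substituted into another, J\'arai~\cite{Jarai} developed a general theory. For composite equations the known results concern particular shapes. Sablik~\cite{Sablik} treated continuous solutions of Abel's equation
\[ \psi(xf(y)+yf(x))=\varphi(x)+\varphi(y),\]
and Lundberg~\cite{Lundberg1999,Lundberg2001} studied equations of Sut\^o type in which a function of $x+y$ is a rational expression in functions of $x$ and functions of $y$. These equations have the form considered in Theorem~\ref{thm:one}. A related early result is Ritt's theorem~\cite{Ritt} that continuous functions with an algebraic addition theorem are piecewise analytic. Another method, based on monotonicity, convexity and Lebesgue's differentiation theorem, is developed in~\cite{JMP,Pales2003}.

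For bisymmetry, Acz\'el~\cite{Aczel1948} needed only continuity. That assumption was removed by Burai, Kiss and Szokol~\cite{BKS} for symmetric means, and by Kiss and Okamura~\cite{KO} without symmetry. Equations~\eqref{eq:equality} and~\eqref{eq:invariance} have been more resistant.

Losonczi solved the equality problem for two-variable Bajraktarevi\'c means with six derivatives~\cite{Losonczi1999}, and for Cauchy means with seven~\cite{Losonczi2003}. P\'ales and Zakaria~\cite{PZ2021,PZ2024} obtained results for Bajraktarevi\'c means and their generalizations under first-order differentiability assumptions.

The case of~\eqref{eq:invariance} in which $K$ is arithmetic and $M,N$ are quasi-arithmetic is the Matkowski--Sut\^o problem. It was solved by Sut\^o~\cite{Suto} for analytic generators, by Matkowski~\cite{Matkowski1999} for twice continuously differentiable ones, and by Dar\'oczy and P\'ales~\cite{DP} for continuous ones. The last proof has two parts: a regularity theorem, which gives smoothness on a subinterval, and an extension theorem. Our results generalize the first part. Jarczyk~\cite{Jarczyk2007} settled the weighted quasi-arithmetic case, and Matkowski~\cite{Matkowski2005} treated Lagrangian means. For nonsymmetric Bajraktarevi\'c means, the solutions in~\cite{GP,PZ2019} assume higher-order differentiability. For Matkowski means, T.~Kiss and T\'oth~\cite{KT} assume one derivative and leave the continuous case open. We refer to~\cite{JJ} for a survey, and to Okamura~\cite{Okamura} for a two-dimensional version.

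Two ideas from this literature are used below. Limits of normalized increments along a sequence are in the spirit of Lundberg's sequential derivatives~\cite{Lundberg2001}, and of the classical proof of the closed subgroup theorem. The route from monotonicity to a Lipschitz bound, and from there by Baire category to a continuous derivative, is that of Dar\'oczy and P\'ales~\cite{DP}.

\section{Normal representations}\label{sec:normal}

The letters $X$ and $Y$ denote connected open subsets of Euclidean spaces, possibly of dimension zero. We take them to be balls whenever we are free to shrink them. Their points are $\xi$ and $\eta$, and $H_\xi,H_\eta$ are the partial differentials of a map $H$ on $X\times Y$.

Call a continuous curve $f:I\to X$ \emph{free} if, for every interval $I'\subset I$, an analytic function which is defined on a connected open neighbourhood of $f(I')$ and vanishes on $f(I')$ is identically zero. Freeness passes to subintervals.

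\begin{lem}\label{lem:free}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $f:I\to\R^d$ is continuous, then on some subinterval $f=\chi\circ\hat f$, where $\chi$ is an analytic embedding of a ball $X$ and $\hat f$ is a free curve in $X$.
\item Let $f$ and $g$ be free. An analytic function on a connected open neighbourhood of $f(I')\times g(J')$ which vanishes on this set is identically zero.
\item The image of a free curve under an analytic submersion is free.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose a subinterval and an analytic submanifold containing its image, with the dimension as small as possible, and restrict to a chart. Suppose that an analytic function $h\not\equiv0$ vanishes on $\hat f(I')$. Not all partial derivatives of $h$ vanish there. Hence some partial derivative $h_1$, possibly $h$ itself, vanishes on $\hat f(I')$ while $dh_1\ne0$ at a point of this set. Near that point the curve lies in the hypersurface $h_1=0$, contrary to minimality.

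For (ii), restrict to a product of balls and apply freeness in one variable after the other. For (iii), compose with the submersion, which is an open map.
\end{proof}

An analytic map $H:X\times Y\to\R^m$ is \emph{reduced in the first variable} if
\[ H_\xi(\xi,\cdot)w\not\equiv0\qquad\text{for every $\xi\in X$ and every vector $w\ne0$.}\]
By the identity theorem, this property survives when $X$ and $Y$ are shrunk.

\begin{lem}\label{lem:reduce}
Let $H:X\times Y\to\R^m$ be analytic and let $f:I\to X$ be free. There are $x_0\in I$ and a neighbourhood $X_0$ of $f(x_0)$ such that
\[ H(\xi,\eta)=\hat H(\pi(\xi),\eta),\qquad \xi\in X_0,\ \eta\in Y,\]
where $\pi$ is an analytic submersion onto a ball and $\hat H$ is analytic and reduced in the first variable.
\end{lem}

\begin{proof}
Among the functions $H_i(\cdot,\eta)$, where $1\le i\le m$ and $\eta\in Y$, choose $\pi_1,\ldots,\pi_r$ with $d\pi_1\wedge\dots\wedge d\pi_r\not\equiv0$ and $r$ maximal. By freeness, this form is nonzero at some $f(x_0)$. Complete $\pi=(\pi_1,\ldots,\pi_r)$ to local coordinates ranging over a product of two balls. By maximality, $H$ does not depend on the added coordinates, which gives $\hat H$. Each coordinate of the first argument of $\hat H$ is one of the functions $\hat H_i(\cdot,\eta)$, so $\hat H$ is reduced.
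\end{proof}

A representation $P=H(f,g)$ is \emph{normal} if $f$ and $g$ are free curves in $X$ and $Y$, and $H$ is analytic on $X\times Y$ and reduced in both variables. Apply Lemmas~\ref{lem:free} and~\ref{lem:reduce} to one variable and then to the other. This shows that a finitely generated function has a normal representation on some subrectangle of any given subrectangle. Inside a square $I\times I$, the intervals can be chosen nested, so that we obtain a square $I'\times I'$.

In a normal representation, the generators can be recovered from the function.

\begin{lem}\label{lem:sections}
Let $P=H(f,g)$ be a normal representation of a real function, with $f:I\to\R^a$. For every $x_0\in I$ and every interval $J'\subset J$ there are $y_1,\ldots,y_a\in J'$ such that the covectors $H_\xi(f(x_0),g(y_j))$ are linearly independent. Consequently, near $x_0$, the curve $f$ is an analytic function of the sections $P(\cdot,y_1),\ldots,P(\cdot,y_a)$.
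\end{lem}

\begin{proof}
If a vector $w$ is annihilated by $H_\xi(f(x_0),g(y))$ for all $y\in J'$, then $H_\xi(f(x_0),\cdot)w\equiv0$ because $g$ is free. Hence $w=0$, which proves the first assertion. The second follows from the inverse function theorem and the continuity of $f$.
\end{proof}

In particular, if $P$ is Lipschitz, of class $C^n$ or analytic on a subrectangle, then $f$ and $g$ have the same property locally on its sides.

We also need a selection lemma.

\begin{lem}\label{lem:select}
Let $W_x$, $x\in I$, be linear subspaces of $\R^a$ such that $\{(x,w):w\in W_x\}$ is closed in $I\times\R^a$. Then there is a subinterval on which every vector of every $W_{x_0}$ extends to a continuous function $w(x)\in W_x$.
\end{lem}

\begin{proof}
The dimension of $W_x$ is upper semicontinuous, so it is constant on a neighbourhood of a point where it is least. There, every limit of spaces $W_{x_n}$ with $x_n\to x$ is contained in $W_x$ and has the same dimension. Since the Grassmannian is compact, $W_x$ depends continuously on $x$. Project the given vector orthogonally onto $W_x$.
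\end{proof}

Finally, we recall Dini's theorem~\cite{Saks}: for a continuous function on an interval, each of the four Dini derivatives has the same supremum and infimum as the difference quotients.

\section{Outer functions of one variable}\label{sec:one}

In this section no section of $P$ is constant on an interval, and
\begin{equation}\label{eq:pair}
 P=H_1(f,g),\qquad \psi\circ P=H_2(f,g)
\end{equation}
on $I\times J$, with $f,g$ continuous and $H=(H_1,H_2)$ analytic. The function $\psi$ is continuous on the image under $P$ of any compact set, since the restriction of $P$ to that set is a quotient map.

Suppose that a continuous real function $h$ on an interval is constant on no subinterval and takes values on both sides of $u$. The closures of $\{h<u\}$ and $\{h>u\}$ cover the interval, so they meet. We call a common point a \emph{crossing point} at level $u$. The function $h$ maps each of its neighbourhoods onto a neighbourhood of $u$.

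The main step differentiates~\eqref{eq:pair} without changing the second generator.

\begin{lem}\label{lem:step}
Suppose that $g$ is free. There is a subrectangle $D'$ such that $\psi$ is of class $C^1$ on an interval containing $P(D')$, and
\[ \psi'\circ P=H_3(\tilde f,g)\qquad\text{on $D'$}\]
for some continuous $\tilde f$ and analytic $H_3$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:free} and~\ref{lem:reduce}, we may assume that $H$ is defined on $X\times Y$ and is reduced in the first variable. Fix $x\in I$. Since $f$ is not constant near $x$, there is a sequence $x_n\to x$ with $\varepsilon_n\coloneqq|f(x_n)-f(x)|>0$ such that $(f(x_n)-f(x))/\varepsilon_n$ tends to a unit vector $w$. Put
\[ A_i(y)\coloneqq(H_i)_\xi(f(x),g(y))w,\qquad i=1,2.\]
These functions are continuous, and they are not both identically zero, because $H$ is reduced and $g$ is free. For $u=P(x,y)$ and $u_n=P(x_n,y)$ we have
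\begin{equation}\label{eq:increments}
 \frac{u_n-u}{\varepsilon_n}\to A_1(y),\qquad
 \frac{\psi(u_n)-\psi(u)}{\varepsilon_n}\to A_2(y).
\end{equation}

We claim that $A_1\not\equiv0$. Otherwise, after changing the sign of $\psi$ if necessary, $A_2>0$ on an interval $J'$. Choose a non-degenerate compact interval in $P(x,J')$, with midpoint $m$. For large $C$, the maximum of $\psi(u)-C|u-m|$ on this interval is attained at an interior point $u=P(x,y)$, where $y\in J'$. Then $\psi(u_n)-\psi(u)\le C|u_n-u|$ for large $n$, and~\eqref{eq:increments} gives the contradiction $A_2(y)\le0$.

Now let $J'$ be an interval on which $A_1\ne0$, and put $\rho=A_2/A_1$. Let $J''\subset J'$ be a compact interval. By~\eqref{eq:increments}, at every interior point of $P(x,J'')$ the function $\psi$ has a derived number in $\rho(J'')$, always from the same side. By Dini's theorem, all difference quotients of $\psi$ on $P(x,J'')$ lie in the interval $\rho(J'')$. Given an interior point $u$ of $P(x,J')$, let $J''$ shrink to a crossing point $y\in J'$ of $P(x,\cdot)$ at level $u$. It follows that the difference quotients of $\psi$ tend to $\rho(y)$ as both endpoints tend to $u$. Thus $\psi$ is of class $C^1$ in the interior of $P(x,J')$.

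Shrink the rectangle so that $P$ takes its values there. For each $x$, define
\[ W_x\coloneqq\bigl\{w:\ (H_2)_\xi w=\psi'(P(x,y))\,(H_1)_\xi w
 \text{ at $(f(x),g(y))$ for all $y$}\bigr\}.\]
These subspaces have a closed graph. They are nonzero, since~\eqref{eq:increments} is available at every $x$. Lemma~\ref{lem:select} gives a continuous nonvanishing function $w(x)\in W_x$ on a subinterval. If $(H_1)_\xi w(x)$ vanished for all $y$, so would $(H_2)_\xi w(x)$, which is impossible. Hence, on a subrectangle,
\[ \psi'(P(x,y))=\frac{(H_2)_\xi(f(x),g(y))\,w(x)}{(H_1)_\xi(f(x),g(y))\,w(x)}.\]
This is the required representation, with $\tilde f=(f,w)$.
\end{proof}

\begin{prop}\label{prop:rank}
Suppose that $f$ and $g$ in~\eqref{eq:pair} are free curves in $X$ and $Y$, and that $H$ is analytic on $X\times Y$. Then $dH_1\wedge dH_2\equiv0$ on $X\times Y$.
\end{prop}

\begin{proof}
Let $b=\dim Y$. Apply Lemma~\ref{lem:step} successively to $\psi,\psi',\ldots,\psi^{(b-1)}$, and fix $x_0$ in the first side of the last rectangle. We obtain analytic functions $\theta,\theta_0,\ldots,\theta_{b-1}$ on a ball in $Y$ such that, for $y$ in some interval,
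\[ \theta(g(y))=P(x_0,y),\qquad \theta_j(g(y))=\psi^{(j)}(P(x_0,y)).\]
The function $\theta$ is not constant. As these are $b+1$ functions of $b$ variables, there is a least $n\le b-1$ with $d\theta\wedge d\theta_0\wedge\dots\wedge d\theta_n\equiv0$. Since $g$ is free, the differentials of $\theta,\theta_0,\ldots,\theta_{n-1}$ are independent at some point $g(y_0)$. Near that point, $\theta_n=\Xi(\theta,\theta_0,\ldots,\theta_{n-1})$ with $\Xi$ analytic. Therefore
\[ \psi^{(n)}(u)=\Xi\bigl(u,\psi(u),\ldots,\psi^{(n-1)}(u)\bigr)\]
on an interval of values of $P(x_0,\cdot)$, and $\psi$ is analytic on this interval.

By Lemma~\ref{lem:free}(ii), $H_2=\psi\circ H_1$ on a nonempty open subset of $X\times Y$. So $dH_1\wedge dH_2$ vanishes there, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Write $P$ and $\psi\circ P$ as in~\eqref{eq:pair}. Let $I^\circ$ and $J^\circ$ be the sets of points near which $f$ and $g$, respectively, factor as in Lemma~\ref{lem:free}(i). These sets are open and dense. Fix an interior point $u_0$ of $P(D)$. We first show that the level $u_0$ is crossed inside $I^\circ\times J^\circ$.

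Choose points with $P(x_-,y_-)<u_0<P(x_+,y_+)$. After a small change of $y_+$, we have $P(x_-,y_+)\ne u_0$. Hence some section of $P-u_0$ takes both signs, and by symmetry we may suppose that it is a section $P(x,\cdot)-u_0$. Then there are $y_1,y_2\in J$ and an interval $I_1\subset I^\circ$ such that $P(x,y_1)<u_0<P(x,y_2)$ for all $x\in I_1$. The two sets
\[ \{y\in J:\ P(\cdot,y)\le u_0\text{ on }I_1\},\qquad
   \{y\in J:\ P(\cdot,y)\ge u_0\text{ on }I_1\}\]
are nonempty and closed in $J$. They are disjoint, since no section is constant on $I_1$. The complement of their union is therefore nonempty and open, and it contains a point $y_0\in J^\circ$. Let $x_0\in I_1$ be a crossing point of $P(\cdot,y_0)$ at level $u_0$.

Near $(x_0,y_0)$ we may assume that $f$ and $g$ are free. Let $S\subset\R^2$ be the image under $H$ of a small closed ball centred at $(f(x_0),g(y_0))$. By Proposition~\ref{prop:rank} and Sard's theorem, $S$ has no interior points. By the choice of $x_0$, the function $\psi$ is continuous near $u_0$ and its graph there lies in $S$.

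The set $S$ is subanalytic, and subanalytic subsets of the plane are semianalytic~\cite[Theorem~6.1]{BM}. Thus, near $(u_0,\psi(u_0))$, it lies in the zero set of an analytic function which is not identically zero. By the theorems of Weierstrass and Puiseux, over a short interval on either side of $u_0$ this zero set consists of finitely many disjoint graphs of convergent Puiseux series. The continuous function $\psi$ follows one of them. In particular, $\psi$ is analytic on a punctured neighbourhood of every $u_0$, which proves the theorem.
\end{proof}

\section{Outer functions of two variables}\label{sec:two}

Let $P,Q,T$ and $k$ be as in Theorem~\ref{thm:two}. Write $D=I\times J$, and let $B=U\times V$ be the domain of $k$.

In any subrectangle, a level set $P=u$ is the graph of a function $y=h_u(x)$ over an interval. The map $(u,x)\mapsto h_u(x)$ is continuous and has an open domain. If $Q$ takes different values at two points of a level curve, it does so on the neighbouring level curves. The intermediate value theorem then shows that the image of the subrectangle under $T$ has interior points.

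The hypotheses of Theorem~\ref{thm:two} pass to subrectangles. It is therefore enough to assume that $Q$ is not a function of $P$ on any subrectangle, and to find one point of $T(D)$ near which $k$ is analytic. By the preceding paragraph, our assumption is equivalent to
\begin{equation}\label{eq:open}
 T(D')\text{ has interior points for every subrectangle }D'\subset D.
\end{equation}
This condition is symmetric in $P$ and $Q$.

By \emph{shrinking} we mean replacing $D$ and $B$ by subrectangles, keeping $T(D)\subset B$. Any property which holds on some subrectangle of every subrectangle of $D$ can be arranged by shrinking. The same is true for $B$, since by~\eqref{eq:open} we may start from a rectangle inside $T(D)$.

Take normal representations of $P$, $Q$ and $k\circ T$. By Lemma~\ref{lem:sections}, after shrinking, their generators are analytic functions of finitely many strictly increasing sections. Use the sum of the sections depending on $x$ as a new first variable, and likewise for $y$. This changes neither the hypotheses nor the conclusion. Hence we may assume that \emph{$P$, $Q$ and $k\circ T$ are Lipschitz}.

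Call a real function $\kappa$ on $B$ \emph{admissible} if both $\kappa$ and $\kappa\circ T$ are finitely generated. Lipschitz conditions in one variable are always understood to be uniform in the other.

\begin{lem}\label{lem:lip}
Let $\kappa$ be admissible. Suppose that $\kappa=k$, or that $\kappa$ is Lipschitz in one of its variables. Then, after shrinking, $\kappa$ is Lipschitz.
\end{lem}

\begin{proof}
By symmetry, it suffices to make $\kappa$ Lipschitz in $u$ when $\kappa=k$ or $\kappa$ is Lipschitz in $v$. Put $S=\kappa\circ T$. We first show that, after shrinking,
\begin{equation}\label{eq:strip}
 \bigl|\kappa(P(x',y),Q(x,y))-\kappa(P(x,y),Q(x,y))\bigr|\le C(x'-x),\qquad x<x'.
\end{equation}
If $\kappa=k$, monotonicity bounds the left-hand side by $S(x',y)-S(x,y)$, and $S$ is Lipschitz.

If $\kappa$ is Lipschitz in $v$, it is enough to prove that $S$ is Lipschitz in $x$. Let $L$ be a Lipschitz constant for $P$, for $Q$, and for $\kappa$ in $v$. Take a normal representation $S=H(f,g)$, and suppose that $f$ is not locally Lipschitz. Then there are $x_n<x_n'$, both tending to some $x_0\in I$, such that
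\[ \delta_n\coloneqq x_n'-x_n,\qquad \varepsilon_n\coloneqq|f(x_n')-f(x_n)|,\qquad \varepsilon_n/\delta_n\to\infty.\]
We may assume that $(f(x_n')-f(x_n))/\varepsilon_n$ tends to a unit vector $w$. The function $y\mapsto H_\xi(f(x_0),g(y))w$ is not identically zero. After changing the sign of $\kappa$ if necessary, we find $\rho>0$ and $c<d$ in $J$ such that, for large $n$,
\[ S(x_n',y)-S(x_n,y)\ge\rho\varepsilon_n,\qquad c\le y\le d.\]
Starting from $y_0=c$, define $y_{i+1}$ by $P(x_n,y_{i+1})=P(x_n',y_i)$ for as long as this has a solution in $[c,d]$. The sequence is increasing. It stops at some $y_m$, because $P(x_n',\cdot)-P(x_n,\cdot)$ has a positive minimum on $[c,d]$. Moreover,
\[ (m+1)L\delta_n\ge P(x_n,d)-P(x_n,c),\]
so $m\delta_n$ stays away from zero as $n\to\infty$. Since $P$ has the same value at $(x_n,y_{i+1})$ and $(x_n',y_i)$, the values of $S$ at these points differ by at most $L^2(\delta_n+y_{i+1}-y_i)$. Summation gives
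\[ S(x_n,y_m)-S(x_n,c)\ge m(\rho\varepsilon_n-L^2\delta_n)-L^2(d-c).\]
The left-hand side is bounded, whereas the right-hand side tends to infinity. Thus $f$ is locally Lipschitz, and~\eqref{eq:strip} follows.

Now take a normal representation $\kappa=F(\lambda,\mu)$, with $\lambda:U\to\R^r$. Choose a level curve $P=u_0$ on which $Q$ is not constant. By Lemma~\ref{lem:sections}, there are $x_1,\ldots,x_r$ such that the covectors
\begin{equation}\label{eq:covectors}
 F_\xi\bigl(\lambda(u),\mu(v_j(u))\bigr),\qquad v_j(u)\coloneqq Q(x_j,h_u(x_j)),
\end{equation}
are independent at $u=u_0$. They remain so under small changes of $u$ and the $x_j$.

In a normal representation of $P$, the first generator is Lipschitz and is constant on no interval. It therefore has a nonzero derivative on a dense set, and we take the $x_j$ in this set. Then $P_x(x_j,\cdot)$ exists, is continuous, and by normality is positive on a dense open set. Hence there is an interval $U'$ on which the numbers $P_x(x_j,h_u(x_j))$ have a positive lower bound and the matrix with rows~\eqref{eq:covectors} has a bounded inverse.

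For $u\in U'$, apply~\eqref{eq:strip} at the points $(x_j,h_u(x_j))$. For all sufficiently small $t>0$ we obtain
\[ \bigl|F(\lambda(u+t),\mu(v_j(u)))-F(\lambda(u),\mu(v_j(u)))\bigr|\le C't,\qquad 1\le j\le r,\]
with $C'$ independent of $u$. Since $\lambda$ is continuous, it follows that
\[ \limsup_{t\downarrow0}\frac{|\lambda(u+t)-\lambda(u)|}{t}\]
is bounded on $U'$. By Dini's theorem, $\lambda$ is Lipschitz there. As $U'\subset P(D)$, a final shrinking makes $\kappa$ Lipschitz in $u$.
\end{proof}

The next lemma is the counterpart of Lemma~\ref{lem:step}. The map $T$ is only Lipschitz, and its Jacobian may vanish on a set of positive measure in every rectangle. We avoid this difficulty by working with Baire category along horizontal and vertical lines.

\begin{lem}\label{lem:C1}
Let $\kappa$ be admissible and Lipschitz. Then, after shrinking, $\kappa$ is of class $C^1$ and $\kappa_u,\kappa_v$ are admissible. Moreover, $\kappa_u$ is Lipschitz in $v$ and $\kappa_v$ is Lipschitz in $u$.
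\end{lem}

\begin{proof}
Put $S=\kappa\circ T$. By Lemma~\ref{lem:sections}, we may assume that $(P,Q,S)=H(f,g)$ and $\kappa=F(\lambda,\mu)$ with Lipschitz curves $f,g,\lambda,\mu$, the second representation being normal. Write $H=(H_1,H_2,H_3)$. Bounding the mixed derivatives of $F$, we may also assume that
\begin{equation}\label{eq:mixed}
 |\kappa(u',v')-\kappa(u',v)-\kappa(u,v')+\kappa(u,v)|\le C|u'-u|\,|v'-v|.
\end{equation}
Define
\begin{align*}
 \alpha(u,v)&\coloneqq\limsup_{t\downarrow0}\frac{\kappa(u+t,v)-\kappa(u,v)}t,\\
 \beta(u,v)&\coloneqq\liminf_{t\downarrow0}\frac{\kappa(u,v+t)-\kappa(u,v)}t.
\end{align*}
These are bounded Borel functions. By~\eqref{eq:mixed}, $\alpha$ is Lipschitz in $v$ and $\beta$ is Lipschitz in $u$. A Borel function has a continuous restriction to some residual set~\cite[Theorem~8.38]{Kechris}. Applying this to $\alpha(\cdot,v)$ for rational $v$, we get a residual set $U_0\subset U$ such that $\alpha$ restricted to $U_0\times V$ is continuous. Likewise, $\beta$ restricted to $U\times V_0$ is continuous for a residual set $V_0\subset V$.

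Let $E=T^{-1}(U_0\times V_0)$. The sections of $P$ and $Q$ are homeomorphisms between intervals, so $E$ is residual in every horizontal and every vertical line of $D$. The restrictions of $\alpha\circ T$ and $\beta\circ T$ to $E$ are continuous.

Suppose that $f$ is differentiable at $x$, and let $y$ be arbitrary. For $t>0$, let $a(t)$ be the difference quotient of $\kappa$ at $T(x,y)$ in its first variable, with increment $P(x+t,y)-P(x,y)$. Define $b(t)$ in the same way with the second variable and $Q$. Both quotients are bounded, and~\eqref{eq:mixed} gives $a(t)P_x+b(t)Q_x\to S_x$ as $t\downarrow0$. Each increment runs through all small positive values, and $P_x,Q_x\ge0$. Taking the upper limit of $a(t)P_x=S_x-b(t)Q_x+o(1)$, we find
\begin{equation}\label{eq:chain}
 S_x=(\alpha\circ T)P_x+(\beta\circ T)Q_x\qquad\text{at }(x,y).
\end{equation}

For every $x\in I$, let $W_x$ be the space of vectors $w$ such that
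\begin{equation}\label{eq:W}
 (H_3)_\xi w=\alpha(T(x,y))\,(H_1)_\xi w+\beta(T(x,y))\,(H_2)_\xi w
\end{equation}
at $(f(x),g(y))$, for all $y$ with $(x,y)\in E$. By~\eqref{eq:chain}, it contains $f'(x)$ whenever this exists. These spaces have a closed graph. Indeed, let $w_n\in W_{x_n}$, $x_n\to x$ and $w_n\to w$. For a residual set of $y$, the point $(x,y)$ and all the points $(x_n,y)$ belong to $E$, and for these $y$ we may pass to the limit in~\eqref{eq:W}. Continuity on $E$ extends the identity to all $y$ with $(x,y)\in E$. In the same way we obtain spaces $W'_y$ containing $g'(y)$, with $H_\eta$ in place of $H_\xi$.

Shrink $D$ so that the conclusion of Lemma~\ref{lem:select} holds for both families. Call $(x,y)$ \emph{regular} if $f'(x)$ and $g'(y)$ exist and the Jacobian of $T$ at $(x,y)$ is nonzero. By the area formula~\cite{EG}, the points which are not regular are mapped by $T$ to a null set. Thus~\eqref{eq:open} supplies a regular point $(x_0,y_0)$. Extend $f'(x_0)$ and $g'(y_0)$ to continuous functions $w(x)\in W_x$ and $\tilde w(y)\in W'_y$. Equation~\eqref{eq:W} and its counterpart form a linear system for $\alpha\circ T$ and $\beta\circ T$, whose determinant is nonzero near $(x_0,y_0)$. After shrinking, Cramer's rule gives finitely generated functions $S_1,S_2$, with generators $(f,w)$ and $(g,\tilde w)$, such that
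\[ \alpha\circ T=S_1,\qquad \beta\circ T=S_2\qquad\text{on }E.\]
By continuity along vertical and horizontal lines, \eqref{eq:chain} and its counterpart now yield
\begin{equation}\label{eq:gradient}
 \nabla S=S_1\nabla P+S_2\nabla Q\qquad\text{at every regular point.}
\end{equation}

We claim that $S_1(p)$ depends only on $T(p)$. Since $E$ is dense and $\alpha$ is continuous on $U_0\times V$, we have $\alpha(T(p))=S_1(p)$ whenever $P(p)\in U_0$. Approach an arbitrary $p\in D$ horizontally through such points. As $\alpha$ is Lipschitz in $v$, we get
\[ S_1(p)=\lim_{u\to P(p),\ u\in U_0}\alpha(u,Q(p)),\]
which proves the claim. The same holds for $S_2$. Hence, on a compact rectangle $D_0\subset D$ with interior points, $(S_1,S_2)=G\circ T$ for a continuous map $G$ on $T(D_0)$.

Let $B'$ be a rectangle inside $T(D_0)$. Almost every point of $B'$ is the image of a regular point of $D_0$ and is a point of differentiability of $\kappa$. At such a point, the chain rule and~\eqref{eq:gradient} give $\nabla\kappa=G$. Since $\kappa$ is Lipschitz and $G$ is continuous, $\kappa$ is of class $C^1$ on $B'$, with gradient $G$.

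After shrinking, $\kappa_u\circ T=S_1$ and $\kappa_v\circ T=S_2$. By Lemma~\ref{lem:sections}, $\lambda$ and $\mu$ are of class $C^1$. Thus $\kappa_u=F_\xi(\lambda,\mu)\lambda'$ and $\kappa_v=F_\eta(\lambda,\mu)\mu'$ are finitely generated. The last assertion follows from~\eqref{eq:mixed}.
\end{proof}

It remains to pass from derivatives of high order to analyticity. We find a differential equation in $u$ satisfied by all sections $k(\cdot,v)$, and apply Theorem~\ref{thm:one} to its coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix a normal representation $k=F(\lambda,\mu)$, with $\lambda$ in $\R^r$ and $\mu$ in $\R^s$, and put $\ell=(r+1)(s+1)$. Apply Lemmas~\ref{lem:lip} and~\ref{lem:C1} alternately. After finitely many shrinkings, $k$ is of class $C^\ell$ and all its partial derivatives of order at most $\ell$ are admissible. By Lemma~\ref{lem:sections}, $\lambda$ and $\mu$ are of class $C^\ell$.

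Apply Lemma~\ref{lem:free}(i) to the curve $(\lambda,\lambda',\ldots,\lambda^{(s)})$. We obtain
\[ \partial_u^ik(u,v)=F_i(\tilde\lambda(u),\mu(v)),\qquad 0\le i\le s,\]
where $\tilde\lambda$ is a free curve in a ball $X$ of dimension at most $r(s+1)$, and the $F_i$ are analytic on $X\times Y$. Let $n$ be the least index for which $(F_0)_\eta,\ldots,(F_n)_\eta$ are everywhere dependent. Then $1\le n\le s$, because $k$ depends on $v$ and $\dim Y=s$. By Lemma~\ref{lem:free}(ii), after shrinking, $(F_0)_\eta,\ldots,(F_{n-1})_\eta$ are everywhere independent. By the rank theorem, $F_n$ is then locally an analytic function of $\xi,F_0,\ldots,F_{n-1}$. Reducing this function in $\xi$ by Lemma~\ref{lem:reduce}, we arrive at
\begin{equation}\label{eq:ode}
 \partial_u^nk(u,v)=\Xi\bigl(c(u),z(u,v)\bigr),\qquad
 z\coloneqq(k,\partial_uk,\ldots,\partial_u^{n-1}k).
\end{equation}
Here $c:U\to\R^q$ is continuous, $q\le r(s+1)$, and $\Xi$ is analytic and reduced in its first variable.

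We show that $c$ is analytic after shrinking. We may suppose that $q\ge1$. For each $u$, the curve $z(u,\cdot)$ is free, by Lemma~\ref{lem:free}(iii). Since $\Xi$ is reduced, the $q$ components of
\begin{equation}\label{eq:wronski}
 v\longmapsto\Xi_c\bigl(c(u),z(u,v)\bigr)
\end{equation}
are linearly independent on every interval. They are of class $C^q$. If the Wronskian of such functions vanishes identically on an interval, they are dependent on a subinterval; see~\cite{Bocher}. So we may assume that their Wronskian is nonzero on $B$.

Differentiate~\eqref{eq:ode} $i$ times in $v$, for $0\le i<q$. This gives $q$ analytic equations between $c(u)$ and the partial derivatives of $k$ of order at most $\ell$ at $(u,v)$. Their Jacobian determinant with respect to $c$ is the Wronskian of~\eqref{eq:wronski}. By the implicit function theorem and the continuity of $c$, the value $c(u)$ is locally an analytic function of these derivatives. They are admissible, so $c\circ P$ is finitely generated after shrinking. Theorem~\ref{thm:one}, applied to each component, makes $c$ analytic on an interval in $P(D)$. We shrink $U$ to this interval.

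Now~\eqref{eq:ode} is an analytic ordinary differential equation for each section $k(\cdot,v)$. These sections are therefore analytic, and so is $\lambda$, by Lemma~\ref{lem:sections}. After a further shrinking, the same argument makes $\mu$ analytic. Hence $k=F(\lambda,\mu)$ is analytic on $B$.
\end{proof}

\section{Equality and invariance of means without differentiability}\label{sec:means}

We write $H_M$ and $\sigma_M$ for the formula and the scale of a mean $M$, and put $s_M(\xi)=H_M(\xi,\xi)$. By Lemma~\ref{lem:free}, inside any given interval we can find one on which the common generator $\gamma$ is a free curve in a ball $X$, and all the formulas are analytic on $X\times X$. Here $X$ is identified with a submanifold of $\R^d$. The functions $s_M$ are not constant, so we may also assume that their differentials vanish nowhere on $X$. We make these reductions in the next three proofs, and call the resulting interval $I$ again.

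\begin{lem}\label{lem:scales}
If two finitely generated strict means $M$ and $N$ are equal, then $\sigma_N\circ\sigma_M^{-1}$ is analytic on a dense open set.
\end{lem}

\begin{proof}
A strict mean depends on both variables, so neither $(H_M)_\xi$ nor $(H_M)_\eta$ vanishes identically. By Lemma~\ref{lem:free}(ii), both are nonzero at $(\gamma(x),\gamma(y))$ for all $(x,y)$ in some rectangle. By freeness, no section of $P=\sigma_M\circ M$ on this rectangle is constant on an interval. Apply Theorem~\ref{thm:one} to $P$ and $\psi=\sigma_N\circ\sigma_M^{-1}$.
\end{proof}

If $M$ is strictly increasing in each variable, Theorem~\ref{thm:one} applies on the whole square, and the exceptional set is discrete.

\begin{prop}\label{prop:alternative}
Let $K,M,N$ be finitely generated means, strictly increasing in each variable, which satisfy~\eqref{eq:invariance}. Put
\[ k(u,v)\coloneqq\sigma_K\bigl(K(\sigma_M^{-1}(u),\sigma_N^{-1}(v))\bigr).\]
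Then, for every $t$ in a dense open set, either $K=M=N$ near $(t,t)$, or $k$ is analytic near $(\sigma_M(t),\sigma_N(t))$.
\end{prop}

\begin{proof}
Suppose first that $dH_M\wedge dH_N\equiv0$. Since $ds_M\ne0$, near any point $(\gamma(t),\gamma(t))$ we have $H_N=\psi\circ H_M$ for some function $\psi$. On the diagonal this gives $\sigma_N=\psi\circ\sigma_M$. Hence $M=N$ near $(t,t)$, and $K=K(M,M)=M$ there.

Otherwise, put $P=\sigma_M\circ M$ and $Q=\sigma_N\circ N$. By Proposition~\ref{prop:rank}, $Q$ is not a function of $P$ on any subrectangle. Pass to a subinterval on whose square $\sigma_K\circ K$ has a normal representation. This gives a normal representation $k=F(\lambda,\mu)$ on $\sigma_M(I)\times\sigma_N(I)$. Equation~\eqref{eq:invariance} says that $k(P,Q)=\sigma_K\circ K$, which is finitely generated. For every interval $I'\subset I$, Theorem~\ref{thm:two} shows that $k$ is analytic on a rectangle in $\sigma_M(I')\times\sigma_N(I')$. By Lemma~\ref{lem:sections}, $\lambda$ and $\mu$ are therefore analytic on dense open sets. The second alternative follows.
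\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:means}]
We mark with a tilde the scales and operations generated by another curve in $X$.

Consider~\eqref{eq:equality}. By Lemmas~\ref{lem:scales} and~\ref{lem:free}(ii), after shrinking $I$ and $X$ we have $H_N=\psi\circ H_M$ on $X\times X$, with $\psi$ analytic and $\psi'>0$. Then $\tilde\sigma_N=\psi\circ\tilde\sigma_M$, and
\[ \tilde\sigma_N\circ\tilde N=\psi\circ\tilde\sigma_M\circ\tilde M=\tilde\sigma_N\circ\tilde M.\]
Thus $\tilde M=\tilde N$. In the first alternative of Proposition~\ref{prop:alternative}, the same argument gives $\tilde K=\tilde M=\tilde N$. This implies~\eqref{eq:invariance}, since these operations are reflexive.

In the second alternative, Lemma~\ref{lem:free}(ii) gives, after shrinking,
\[ H_K(\xi,\eta)=k\bigl(s_M(\xi),s_N(\eta)\bigr)=k\bigl(H_M(\xi,\eta),H_N(\xi,\eta)\bigr)
 \qquad\text{on }X\times X,\]
because these identities hold on $\gamma(I)\times\gamma(I)$. Consequently,
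\[ \tilde\sigma_K\circ\tilde K(\tilde M,\tilde N)
 =k(\tilde\sigma_M\circ\tilde M,\tilde\sigma_N\circ\tilde N)=\tilde\sigma_K\circ\tilde K.\]
This proves (i) in all cases.

For (ii), shrink once more so that either $ds_M$ and $ds_N$ are independent on $X$, or $s_N=\psi\circ s_M$ with $\psi'>0$. Choose local analytic coordinates with convex range which include $s_M$, and also $s_N$ in the first case. In these coordinates, take the Bernstein polynomials of $\gamma$ on a small compact interval. They stay in the coordinate range and converge uniformly to $\gamma$. A Bernstein polynomial of a strictly increasing function has positive derivative, so $\tilde\sigma_M'>0$ and $\tilde\sigma_N'>0$.

It remains to consider $\tilde\sigma_K$. In the first alternative, it is a function of $\tilde\sigma_M$ with positive derivative. In the second, $s_K=k(s_M,s_N)$. The partial derivatives of $k$ at $(s_M,s_N)$ are nonnegative, and they are not both zero since $ds_K\ne0$. Hence $\tilde\sigma_K'>0$ in both cases.
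\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MS}]
By~\cite[Theorem~1.1]{KO},
\[ K(x,y)=\varphi^{-1}\bigl(p\varphi(x)+(1-p)\varphi(y)\bigr)\]
with $0<p<1$ and $\varphi$ continuous and strictly increasing. For (i), apply Proposition~\ref{prop:alternative} with $\sigma_K=\varphi$. The first alternative is covered by Lemma~\ref{lem:scales}. In the second,
\[ k(u,v)=p\,\varphi(\sigma_M^{-1}(u))+(1-p)\,\varphi(\sigma_N^{-1}(v))\]
is analytic. So are $\varphi\circ\sigma_M^{-1}$ and $\varphi\circ\sigma_N^{-1}$, and their inverses are analytic off a discrete set.

For (ii), we may conjugate by $\varphi$, since this preserves the class~\eqref{eq:cauchy}. Cauchy means are symmetric, so $p=1/2$. Denote the two means by $M_1,M_2$ and their generating functions by $\sigma_i,g_i$, and let $F_i$ be an indefinite integral of $\sigma_i\,dg_i$. The equation becomes
\begin{equation}\label{eq:MS}
 M_1(x,y)+M_2(x,y)=x+y,\qquad
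 P_i\coloneqq\sigma_i\circ M_i=\frac{F_i(y)-F_i(x)}{g_i(y)-g_i(x)}.
\end{equation}
The functions $P_i$ are continuous and strictly increasing in each variable.

We first treat the $\sigma_i$. Inside a given interval, choose $I$ on which the curve $(F_1,g_1,F_2,g_2)$ factors through a free curve $\gamma$. On the triangle $\Delta=\{(x,y)\in I^2:x<y\}$ we have $P_i=H_i(\gamma,\gamma)$, with $H_1,H_2$ analytic on a connected open set. If $P_2$ is not a function of $P_1$ on any rectangle in $\Delta$, apply Theorem~\ref{thm:two} to $k(u,v)=\sigma_1^{-1}(u)+\sigma_2^{-1}(v)$. It shows that each $\sigma_i$ is analytic on a subinterval of $I$.

Otherwise $dH_1\wedge dH_2\equiv0$, by Proposition~\ref{prop:rank} and the identity theorem. By Sard's theorem, $(P_1,P_2)(\Delta)$ has no interior points. As observed at the beginning of Section~\ref{sec:two}, $M_2$ is then constant on the level curve $M_1=t$ in the rectangle $x<t<y$. This curve tends to $(t,t)$, so the constant is $t$. Thus $M_1=M_2=(x+y)/2$, and Theorem~\ref{thm:one} again makes each $\sigma_i$ analytic on a subinterval. Hence both $\sigma_i$ are analytic on a dense open set.

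Now let $I$ be an interval on which both $\sigma_i$ are analytic with positive derivative. Fix $x$ and differentiate~\eqref{eq:MS} in $y>x$, in the sense of Stieltjes measures. We get
\begin{equation}\label{eq:stieltjes}
 a_1\,dg_1+a_2\,dg_2=dy,\qquad
 a_i(x,y)\coloneqq\frac{\sigma_i(y)-\sigma_i(M_i)}{\sigma_i'(M_i)\,(g_i(y)-g_i(x))}>0.
\end{equation}
In particular, $g_1$ and $g_2$ are locally Lipschitz. Put $a=(a_1,a_2)$. Suppose that $a(x,y_0)$ and $a(x',y_0)$ are independent for some $x,x'<y_0$. Near $y_0$, the two instances of~\eqref{eq:stieltjes} then express $g_1',g_2'$ analytically through $y,F_1,g_1,F_2,g_2$. Together with $F_i'=\sigma_ig_i'$, this is an analytic system of differential equations, so $g_1$ and $g_2$ are analytic near $y_0$.

In the remaining case, fix $y$ at which both $g_i$ are differentiable. The vectors $a(x,y)$, $x<y$, are proportional, and by~\eqref{eq:stieltjes} they are equal. Use $z=M_i(x,y)$ as a parameter in place of $x$. Since $a_i$ is constant, its definition shows that $g_i(x)=G(z)$ with $G$ analytic. By~\eqref{eq:MS}, also $F_i(x)=\Phi(z)$ with $\Phi$ analytic. The relation $dF_i=\sigma_i\,dg_i$ gives $\sigma_i(x)=\Phi'(z)/G'(z)$ off the discrete zero set of $G'$. So $x$ is a strictly increasing analytic function of $z$ there. Consequently $z$, and with it $g_i$, is analytic in $x$ on a dense open subset of $\{x\in I:x<y\}$. In either case $g_1$ and $g_2$ are analytic on a common subinterval, which completes the proof.
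\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{The exceptions and the role of monotonicity}

The exceptional cases in the three theorems do occur.

\begin{exa}\label{exa:sharp}
In Theorem~\ref{thm:one}, the functions $P=(x+y)^3$ and $\psi(u)=u^{1/3}$ give a singular point.

In Theorem~\ref{thm:two}, take $P=Q=x+y$ and $k(u,v)=u+v+\rho(u)-\rho(v)$, where $\rho$ has Lipschitz constant less than $1$. All the hypotheses hold, but $k$ need not be analytic anywhere. Thus the first alternative is needed.

For Theorem~\ref{thm:means}, let $I=(0,1)$ and let $p$ be a positive function whose logarithm has Lipschitz constant less than $1$. The means
\[ M(x,y)=\frac{p(x)x+p(y)y}{p(x)+p(y)},\qquad N(x,y)=\frac{p(y)x+p(x)y}{p(x)+p(y)}\]
are strictly increasing in each variable, and $M+N=x+y$. The weight $p$ may fail to be differentiable on a dense set, so approximation in part (ii) cannot be replaced by analyticity.
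\end{exa}

The last pair solves the invariance equation for every positive continuous weight, although the means need not then be monotone. Our proof of Theorem~\ref{thm:two} does not cover such means.

\begin{question}
Does Theorem~\ref{thm:two} remain true if the monotonicity of $P$ and $Q$ is replaced by the assumption that none of their sections is constant on an interval?
\end{question}

\subsection{More outer functions}

No such result can hold for all composite equations. By Kolmogorov's theorem~\cite{Kolmogorov}, every continuous function on a closed square is a sum of five terms $\psi_j(f_j(x)+g_j(y))$, with continuous $\psi_j$ and fixed continuous increasing $f_j,g_j$. This applies to $\psi_0(x+cy)$ for every continuous $\psi_0$ and every $c$. The first case beyond our theorems is the following.

\begin{question}
Does the conclusion of Theorem~\ref{thm:means} hold for the equation $K(M,N)=L$ between four finitely generated means which are strictly increasing in each variable?
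\end{question}

\end{document}
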